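\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, tikz-cd, enumerate}
\usepackage{hyperref}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\bCat}{\mathbf{Cat}}
\newcommand{\bSpan}{\mathbf{Span}}
\newcommand{\Sp}[1]{\mathbf{Span}^{+}_{#1}}
\newcommand{\Spcov}[1]{\mathbf{Span}^{\mathrm{cov}}_{#1}}
\newcommand{\bFun}{\mathbf{Fun}}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Cocart}{\mathrm{Cocart}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
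\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Unf}{Unf}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Unfurling in all categorical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cnossen, Lenz and Ramzi identified the extension of an adjointable diagram of $\infty$-categories to the $(\infty,2)$-category of spans with Barwick's unfurling construction. We prove such a theorem for diagrams $F$ of $(\infty,n)$-categories, for every $n$. We attach to $F$ an $(\infty,n+1)$-category of $n$-fold spans labelled by cells of $F$, in which the admissible legs may be prescribed separately in each dimension. Forgetting the labels is a cocartesian fibration if and only if $F$ satisfies explicit base change and projection formulas, and this fibration then classifies the unique extension of $F$ to iterated spans.

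As an application, we obtain universal properties of higher span categories that extend those of Stefanich and of Cnossen--Lenz--Linskens.
\end{abstract}
\maketitle

\section{Introduction}

A sheaf theory with pullbacks, pushforwards and base change is conveniently recorded as a functor out of a category of spans \cite{Barwick, GR}. When the theory takes values in higher categories, one can also push forward along maps of spans, along maps of spans of spans, and so on. This leads to higher categories of \emph{iterated spans}, which are used in extended topological field theory \cite{LurieTFT, HaugsengSpans}, in the theory of sheaves of higher categories \cite{Stefanich}, and in the study of ambidexterity \cite{BenMoshe, CLL}.

Let $F$ be a diagram of $(\infty,n)$-categories indexed by $\Cc^\op$. Results about extending $F$ to spans in $\Cc$ come in two kinds.
\begin{itemize}
\item \emph{Universal properties} give existence and uniqueness. For the $(\infty,2)$-category of spans this is the theorem of Gaitsgory--Rozenblyum \cite{GR}, Macpherson \cite{Macpherson} and Stefanich \cite{Stefanich}. Stefanich also treats iterated spans of any height, with no restriction on their legs. Cnossen--Lenz--Linskens \cite{CLL} and Carmeli--Kapon--Nissan \cite{CKN} treat $(\infty,2)$-categories of spans of spans with restricted legs.
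\item \emph{Unfurling} gives a formula. For $n=1$, Barwick \cite{Barwick} wrote down a cocartesian fibration over the span category whose total category is again a span category. Cnossen--Lenz--Ramzi \cite{CLR} lifted it to the $(\infty,2)$-category of spans and proved that it classifies the universal extension. A version of unfurling internal to an $\infty$-topos appears in \cite[\S3.1]{CKN}.
\end{itemize}
To our knowledge, results of the second kind have only been available for $n=1$. We prove one for all $n$.

Fix wide subcategories $\Cc\supseteq E_1\supseteq\dots\supseteq E_n$ that are stable under base change. For an \emph{arbitrary} functor $F\colon\Cc^\op\to\Cat_n$ to $(\infty,n)$-categories we construct an $(\infty,n+1)$-category $\Sp{n}(\Cc;F)$. Its objects are pairs $(x,a)$ with $a\in F(x)$. For $1\le k\le n$, a $k$-cell is a $k$-fold span with one leg in $E_k$, labelled by a $k$-cell in the value of $F$ at its apex. The $(n+1)$-cells are maps of labelled $n$-fold spans. For the terminal functor $F$ we write $\Sp{n}(\Cc)$.

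We call $F$ \emph{adjointable} if, for each $k$, restriction of $(k-1)$-cells along maps in $E_k$ has an adjoint, on the left for odd $k$ and on the right for even $k$, and these adjoints commute with base change and with whiskering (Definition~\ref{def:adjointable}).

\begin{mainthm}[Theorem~\ref{thm:universality}, Corollary~\ref{cor:tfae}]
For every $n\ge1$ and every $F\colon\Cc^\op\to\Cat_n$, the following are equivalent:
\begin{enumerate}[(1)]
\item $F$ is adjointable;
\item the forgetful functor $\Sp{n}(\Cc;F)\to\Sp{n}(\Cc)$ is an $n$-cocartesian fibration;
\item $F$ extends to a functor $\Sp{n}(\Cc)\to\bCat_n$.
\end{enumerate}
In this case the extension is unique, and it is the straightening of the fibration in \textup{(2)}, naturally in adjointable transformations.
\end{mainthm}

For $n=1$, the functor in (2) is the unfurling of \cite{CLR}, and we recover \cite[Theorem~3.13(2)]{CLR}. We also prove three variants.
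\begin{itemize}
\item Theorem~\ref{thm:covariant} treats covariant functors $\Cc\to\Cat_n$. Its case $n=1$ contains the Main Theorem of \cite{CLR}, and it does not need the cancellation hypothesis of \cite[Theorem~3.8]{CLR}.
\item Theorem~\ref{thm:biadjointable} allows the cells of top dimension to be spans too. Here the fibration is only partly explicit, since its top two dimensions are supplied by \cite{CLL}.
\item Corollary~\ref{cor:targets} deduces universal properties for functors into an arbitrary $(\infty,n+1)$-category. These extend Stefanich's theorem to restricted legs, and the universal property of \cite{CLL} to all dimensions.
\end{itemize}
As an example, Corollary~\ref{cor:local-systems} determines the $(\infty,n)$-categories whose local systems are functorial in iterated spans of spaces.

The proof rests on one observation: the hom categories of the unfurling of $F$ are the unfurlings of the hom functors of $F$. This allows an induction on $n$ in which only the cocartesian $1$-cells have to be found by hand.

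Several ingredients are due to others. Iterated spans labelled by local systems were proposed by Lurie \cite[\S3.2]{LurieTFT} and constructed by Haugseng \cite{HaugsengSpans}. Our model has the same kind of cells, but we do not need or prove a comparison. The definition of iterated spans by change of enrichment, and the use of epimorphisms to express uniqueness, follow Stefanich. When every $E_k$ equals $\Cc$, the uniqueness of extensions and a differently phrased existence criterion are already in \cite{Stefanich}, although we use that result only in dimension two. Straightening for higher categories is due to Nuiten \cite{Nuiten}. Two related results address different questions: G\"odicke--Ho--Stern \cite{GHS} describe functors \emph{into} iterated spans, and Scheimbauer--Walde have announced a higher semiadditive universal property of labelled spans of $\pi$-finite spaces (see \cite{Masuda}).

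\subsection*{Conventions}
From now on `$n$-category' means $(\infty,n)$-category, and `category' means $1$-category. The $n$-categories form a cartesian closed category $\Cat_n$ and an $(n+1)$-category $\bCat_n$. We write $\bFun$ for the internal hom, $\Fun$ for its underlying category, $\iota$ for the groupoid core, and $\Dd(a,b)$ for homs. Reversing the $1$-cells of $\Dd$ gives $\Dd^\op$, and reversing the cells of \emph{all} dimensions gives $\Dd^\circ$. We enlarge the universe when necessary.

Adjunctions of $n$-categories are taken in the underlying $2$-category of $\bCat_n$. If the horizontal functors of a commutative square have left (or right) adjoints, we say that these adjoints \emph{commute with} the vertical functors if the Beck--Chevalley map is invertible. This can be tested on objects, and it is stable under pasting squares in either direction.

Let $\Vv$ be a category with finite products. For a space $X$, let $\Delta_X^\op\to\Delta^\op$ be the left fibration for $[k]\mapsto X^{k+1}$. A \emph{$\Vv$-precategory} with object space $X$ is a functor $A\colon\Delta_X^\op\to\Vv$ whose Segal maps $A(x_0,\dots,x_k)\to\prod_iA(x_{i-1},x_i)$ are equivalences. A morphism consists of a map $g$ of object spaces and a transformation $A\to g^*B$. Any product-preserving functor can be `applied to the homs' by postcomposition. We identify $\Cat_{n+1}$ with the full subcategory of those $\Cat_n$-precategories that become complete Segal spaces on applying $\iota$ to the homs \cite{GH, HaugsengRect}.

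\section{Higher categories of spans}

\subsection{The span 2-category}
Let $(\Cc,L,R)$ be an \emph{adequate triple}: $L$ and $R$ are wide subcategories, pullbacks of maps in $L$ along maps in $R$ exist, and both classes are stable under these pullbacks. We use the $2$-category $\bSpan(\Cc,L,R)$ of \cite[\S2]{CLR}, which is functorial in the triple. Its core is $\iota\Cc$. Its hom category from $x$ to $y$ is the full subcategory of $\Cc_{/x}\times_\Cc\Cc_{/y}$ on the spans $x\xleftarrow{l}u\xrightarrow{r}y$ with $l\in L$ and $r\in R$, and composition is by pullback.

We say that a wide subcategory $E$ is \emph{stable under base change} if $(\Cc,\Cc,E)$ is adequate. A functor $F$ from $\Cc^\op$ to a $2$-category is \emph{left $E$-adjointable} if $e^*=F(e)$ has a left adjoint $e_!$ for all $e\in E$, and the Beck--Chevalley maps of all pullback squares along such maps are invertible. A transformation between such functors is left $E$-adjointable if it commutes with the functors $e_!$.

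\begin{theorem}[\cite{GR, Macpherson, Stefanich}; see {\cite[Corollary~2.6]{CLR}}]\label{thm:GR}
For every $2$-category $\Dd$, restriction along $\Cc^\op\to\bSpan(\Cc,\Cc,E)$ identifies $\Fun(\bSpan(\Cc,\Cc,E),\Dd)$ with the subcategory of $\Fun(\Cc^\op,\Dd)$ given by the left $E$-adjointable functors and transformations.\qed
\end{theorem}

The next lemma is \cite[Lemma~3.9]{CLR} with its cancellation hypothesis removed.

\begin{lemma}\label{lem:rfib}
Let $(\Cc,L,R)$ be adequate and let $p\colon\Ee\to\Cc$ be a functor of categories with cartesian lifts of all maps in $L$. Let $\Ee_L^\cart$ be the subcategory of these lifts. Then $p$ is a map of adequate triples $(\Ee,\Ee_L^\cart,p^{-1}R)\to(\Cc,L,R)$, and $\bSpan(p)$ induces right fibrations on hom categories. For $a$ over $x$ and $b$ over $y$, the fiber over $x\xleftarrow{l}u\xrightarrow{r}y$ is the space of maps $l^*a\to b$ over $r$.
\end{lemma}
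\begin{proof}
The first claim is \cite[Proposition~2.6]{HHLN}. Let $A\subseteq\Ee_{/a}$ and $A'\subseteq\Cc_{/x}$ be the \emph{full} subcategories on the maps in $\Ee_L^\cart$ and in $L$. The functor $A\to A'$ is fully faithful by the definition of cartesian maps, and essentially surjective by assumption. Hence
\[
A\times_\Ee\Ee_{/b}\longrightarrow A'\times_\Cc\Cc_{/y}
\]
is a map between right fibrations over $A'$. It is therefore a right fibration, and its fibers are as stated. The functor on hom categories is its restriction to the spans with $r\in R$.
\end{proof}

\subsection{Iterated spans with coefficients}

\begin{definition}
An \emph{$n$-flag} on a category $\Cc$ is a chain $E_1\supseteq\dots\supseteq E_n$ of wide subcategories that are stable under base change. Categories with an $n$-flag form a category $\Flag_n$, whose morphisms are the functors preserving each $E_k$ and all pullbacks along maps in $E_1$. In particular $\Flag_0=\Cat_1$. We write $\Cc^{(j)}$ for the result of replacing $E_k$ by $\iota\Cc$ for all $k>j$, and we call the flag of $\Cc^{(0)}$ \emph{trivial}.

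Let $\Pair_n\to\Flag_n$ be the cartesian fibration for $\Cc\mapsto\Fun(\Cc^\op,\Cat_n)$. Thus a morphism $(\Cc,F)\to(\Cc',F')$ consists of $\phi\colon\Cc\to\Cc'$ and $\alpha\colon F\to\phi^*F'$. This category has finite products, given by $(\Cc\times\Cc',F\boxtimes F')$ with $(F\boxtimes F')(x,x')=F(x)\times F'(x')$.
\end{definition}

Let $n\ge1$ and $\Cc\in\Flag_n$. We write $H_{x,y}$ for the hom categories of $\bSpan(\Cc,\Cc,E_1)$, and we denote a span by its apex. Since $E_k\subseteq E_1$, pullbacks in $H_{x,y}$ along maps whose underlying map lies in $E_k$ exist and are computed in $\Cc$. So the preimages of $E_2,\dots,E_n$ form an $(n-1)$-flag on $H_{x,y}$. The composition functor $m(u,v)=u\times_yv$ preserves these pullbacks. It also preserves the flags, since it sends a pair of maps to a composite of base changes of them. Thus $\bSpan(\Cc,\Cc,E_1)$ is naturally a $\Flag_{n-1}$-precategory.

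\begin{construction}\label{con:H}
Let $n\ge1$ and $(\Cc,F)\in\Pair_n$. We construct a $\Pair_{n-1}$-precategory $\HH(\Cc,F)$. Its objects are the pairs $(x,a)$ with $a\in F(x)$, and its homs are the pairs $(H_{x,y},F_{a,b})$, where
\[
F_{a,b}(u)=F(u)(a|_u,b|_u)^\circ
\]
and $(-)|_u$ denotes restriction along the evident map out of $u$.

For an $n$-category $\Dd$ and $K\in\Cat_{n-1}$, let $\Dd_K$ be the category obtained by applying $\Map(K,-)$ to the homs of $\Dd$ and completing. Then $\Dd_\pt$ is the underlying category of $\Dd$, and it maps naturally to $\Dd_K$. Let $p_K\colon\Ee_K\to\Cc$ be the cartesian unstraightening of $x\mapsto F(x)_K$, and consider
\begin{equation}\label{eq:levelwise}
\bSpan(p_K)\colon\bSpan(\Ee_K,\Ee_K^\cart,p_K^{-1}E_1)\longrightarrow\bSpan(\Cc,\Cc,E_1).
\end{equation}
Pull both precategories back to the object space $X=\iota\Ee_\pt$. By Lemma~\ref{lem:rfib}, we obtain a diagram of right fibrations indexed by $\Delta^\op_X\times\Cat_{n-1}^\op$, whose bases do not depend on $K$. Straightening gives a $\Delta_X^\op$-diagram of pairs, each consisting of some $H\in\Flag_{n-1}$ and a functor $H^\op\to\PSh(\Cat_{n-1})$.

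By the same lemma, the functor belonging to $((x,a),(y,b))$ sends $u\in H_{x,y}$ to the representable presheaf $K\mapsto\Map(K,F(u)(a|_u,b|_u))$. Passing to representing objects and applying $(-)^\circ$ to them defines $\HH(\Cc,F)$. Each step is functorial in $(\Cc,F)$.

In $\Ee_K$, pulling back along a cartesian map is restriction. Consequently $F_{a,b}$ acts on morphisms by restriction, and the composition $\mu\colon F_{a,b}\boxtimes F_{b,c}\to m^*F_{a,c}$ is
\begin{equation}\label{eq:composition}
\mu(\xi,\zeta)=\zeta|_w\circ\xi|_w,\qquad w=u\times_yv .
\end{equation}
\end{construction}

\begin{definition}\label{def:span}
Let $\Sp{0}(\Cc;F)=\Un^\cc(F)$ be the total category of the left fibration over $\Cc^\op$ classified by $F$. For $n\ge1$, define $\Sp{n}(\Cc;F)$ by applying $\Sp{n-1}(-;-)^\circ$ to the homs of $\HH(\Cc,F)$, so that
\[
\Sp{n}(\Cc;F)\big((x,a),(y,b)\big)=\Sp{n-1}(H_{x,y};F_{a,b})^\circ .
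\]
We set $\Sp{n}(\Cc)=\Sp{n}(\Cc;\pt)$.
\end{definition}

The definition is justified, inductively, by the following proposition.

\begin{proposition}\label{prop:basic}
Definition~\ref{def:span} gives a functor $\Sp{n}\colon\Pair_n\to\Cat_{n+1}$ with the following properties.
\begin{enumerate}[(S1)]
\item It preserves finite products.
\item For every $\phi\colon\Cc'\to\Cc$ in $\Flag_n$, the map $\Sp{n}(\Cc';\phi^*F)\to\Sp{n}(\Cc')\times_{\Sp{n}(\Cc)}\Sp{n}(\Cc;F)$ is an equivalence.
\item We have $\Sp{n}(\pt;\Dd)\simeq\Dd$, naturally in $\Dd\in\Cat_n$.
\item There is a natural functor $\Un^\cc(\iota F)\to\Sp{n}(\Cc;F)$ that is an equivalence on cores. It is an equivalence if the flag is trivial and $F$ takes values in spaces.
\end{enumerate}
\end{proposition}
\begin{proof}
For $n=0$ these are standard facts about left fibrations. Let $n\ge1$. By (S1) for $n-1$, we get a functor from $\Pair_n$ to $\Cat_n$-precategories.

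Products and pullbacks of precategories are computed on object spaces and on homs. On object spaces (S1) and (S2) are clear. On homs they follow by induction, because $\HH$ preserves finite products and $(\phi^*F)_{a,b}$ is the restriction of $F_{a,b}$ along the functor induced by $\phi$ on spans.

If $\Cc=\pt$ and $F=\Dd$, the source of \eqref{eq:levelwise} is $\Dd_K$. So $\HH(\pt,\Dd)$ is obtained by applying $A\mapsto(\pt,A^\circ)$ to the homs of $\Dd$, and (S3) follows by induction.

Applying $(H,G)\mapsto\Un^\cc(\iota G)^\circ$ to the homs of $\HH(\Cc,F)$ undoes the straightening at $K=\pt$. Hence (S4) for $n-1$ gives a natural map
\begin{equation}\label{eq:underlying}
\bSpan(\Ee_\pt,\Ee_\pt^\cart,p_\pt^{-1}E_1)\longrightarrow\Sp{n}(\Cc;F)
\end{equation}
that is an equivalence on object spaces and on the cores of all homs. Its source is complete, so its target is an $(n+1)$-category. Precomposing with the inclusion of $(\Ee_\pt^\cart)^\op=\Un^\cc(\iota F)$ gives the functor in (S4). If the flag is trivial and $F$ takes values in spaces, this inclusion is an equivalence because $p_\pt$ is a right fibration, and \eqref{eq:underlying} is an equivalence by induction.
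\end{proof}

For $n=1$ the map \eqref{eq:underlying} is an equivalence, so $\Sp{1}(\Cc;F)$ is the unfurling of \cite{CLR}. For any $n\ge1$ and $F=\pt$, the proof gives functors
\begin{equation}\label{eq:two-steps}
\Cc^\op\simeq\Sp{n}(\Cc^{(0)})\longrightarrow\bSpan(\Cc,\Cc,E_1)\simeq\Sp{n}(\Cc^{(1)})\longrightarrow\Sp{n}(\Cc),
\end{equation}
both of which are equivalences on cores. If every $E_k$ equals $\Cc$, then $\Sp{n}(\Cc)$ is Stefanich's $(n+1)\mathrm{Corr}(\Cc)$ up to reversing the cells of some dimensions.

\begin{example}
In $\Sp{2}(\Cc;F)$, a $1$-cell $(x,a)\to(y,b)$ is a span $x\leftarrow u\to y$ with right leg in $E_1$, together with $\xi\colon a|_u\to b|_u$. A $2$-cell $(u,\xi)\to(u',\xi')$ is a span $u\leftarrow w\to u'$ in $H_{x,y}$ with left leg in $E_2$, together with $\theta\colon\xi|_w\Rightarrow\xi'|_w$. A $3$-cell $(w,\theta)\to(w',\theta')$ is a map of such spans $w'\to w$ together with an equivalence $\theta|_{w'}\simeq\theta'$.
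\end{example}

\section{A higher categorical unfurling construction}

\subsection{Cocartesian fibrations of higher categories}
We recall what we need from \cite[\S\S5--6]{Nuiten}.

\begin{definition}\label{def:fibration}
A \emph{$0$-cocartesian fibration} is a left fibration of categories, and a morphism of these is any commutative square. For $n\ge1$, a functor $p\colon\Uu\to\Bb$ of $(n+1)$-categories is an \emph{$n$-cocartesian fibration} if the following hold.
\begin{enumerate}[(1)]
\item Each $\Uu(a,b)^\circ\to\Bb(pa,pb)^\circ$ is an $(n-1)$-cocartesian fibration, and each composition functor $\Uu(a,b)^\circ\times\Uu(b,c)^\circ\to\Uu(a,c)^\circ$ is a morphism of such fibrations.
\item Each $1$-cell $pa\to y$ has a lift $a\to b$ that is \emph{cocartesian}, meaning that for all $c$ it induces an equivalence
\[
\Uu(b,c)\longrightarrow\Bb(pb,pc)\times_{\Bb(pa,pc)}\Uu(a,c).
\]
\end{enumerate}
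A morphism of $n$-cocartesian fibrations is a commutative square that preserves cocartesian $1$-cells and induces morphisms of the fibrations in (1). We write $\Cocart_n(\Bb)$ for the resulting subcategory of $(\Cat_{n+1})_{/\Bb}$.
\end{definition}

\begin{theorem}[{\cite[Theorems~A and~C]{Nuiten}}]
There is an equivalence $\Str\colon\Cocart_n(\Bb)\to\Fun(\Bb,\bCat_n)$, natural in the $(n+1)$-category $\Bb$. It is the identity for $\Bb=\pt$, and it is the usual straightening on left fibrations of categories.\qed
\end{theorem}

\subsection{Adjointable functors}
Let $\Dd$ be an $n$-category. It has a unique \emph{$0$-boundary} $\sigma$, for which we set $\Dd(\sigma)=\Dd$. For $j\ge1$, a \emph{$j$-boundary} $\sigma=(a,b;\sigma')$ consists of two objects and a $(j-1)$-boundary $\sigma'$ in $\Dd(a,b)$, and we set $\Dd(\sigma)=\Dd(a,b)(\sigma')$. So $\Dd(\sigma)$ is the $(n-j)$-category of $j$-cells with boundary $\sigma$.

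For $j\ge1$, a \emph{whiskering} of $\Dd$ is a functor out of $\Dd(\sigma)$ of one of two kinds: it is induced by pre- or postcomposition with a $1$-cell of $\Dd$, or $j\ge2$ and it is a whiskering of $\Dd(a,b)$. A functor $\Dd\to\Dd'$ carries each whiskering of $\Dd$ to one of $\Dd'$, and the two fit into a canonical commutative square.

By a \emph{$k$-adjoint} we mean a left adjoint if $k$ is odd and a right adjoint if $k$ is even.

\begin{definition}\label{def:adjointable}
Let $(\Cc,F)\in\Pair_n$. We call $F$ \emph{adjointable} if the following hold for all $1\le k\le n$, all $e\colon u\to y$ in $E_k$, and all $(k-1)$-boundaries $\sigma$ in $F(y)$.
\begin{enumerate}
\item[(A1)] The functor $e^*\colon F(y)(\sigma)\to F(u)(e^*\sigma)$ has a $k$-adjoint.
\item[(A2)] (Base change) For every $y'\to y$, the adjoints for $e$ and for its base change commute with restriction along $y'\to y$ and $u\times_yy'\to u$.
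\item[(A3)] (Projection formula) The adjoints for $e$ commute with every whiskering out of $F(y)(\sigma)$ and its image under $e^*$.
\end{enumerate}
A transformation between adjointable functors is \emph{adjointable} if it commutes with all adjoints in (A1). This defines a subcategory $\Fun_\adj(\Cc^\op,\Cat_n)\subseteq\Fun(\Cc^\op,\Cat_n)$.
\end{definition}

The conditions for $k=1$ say exactly that $F$ is left $E_1$-adjointable. If $n=0$, or if the flag is trivial, then all functors and transformations are adjointable. The subcategories $\Fun_\adj(\Cc^\op,\Cat_n)$ have finite products, computed pointwise, and are preserved by restriction along morphisms of $\Flag_n$. They therefore assemble into a subcategory $\Pair_n^\adj\subseteq\Pair_n$ that has finite products, and the inclusion preserves them.

\begin{lemma}\label{lem:recursion}
Let $n\ge1$. A functor $F\colon\Cc^\op\to\Cat_n$ is adjointable if and only if it is left $E_1$-adjointable and all functors $F_{a,b}$ and all transformations $\mu\colon F_{a,b}\boxtimes F_{b,c}\to m^*F_{a,c}$ are adjointable. In this case $\HH(\Cc,F)$ is a $\Pair^\adj_{n-1}$-precategory.

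A transformation $\alpha\colon F\to F'$ of adjointable functors is adjointable if and only if it is left $E_1$-adjointable and all $F_{a,b}\to F'_{\alpha a,\alpha b}$ are adjointable.
\end{lemma}
\begin{proof}
The duality $(-)^\circ$ exchanges left and right adjoints. So for $k\ge2$, the conditions at level $k-1$ on the functors $F_{a,b}$ are among the conditions at level $k$ on $F$. Conversely, let $e\colon u\to y$ lie in $E_k$ and let $\sigma=(a,b;\sigma')$ be a boundary in $F(y)$. We may regard $e$ as a map in $H_{y,y}$ to the identity span, and then the functor in (A1) is the dual of one of those considered for $F_{a,b}$. This proves the statement about transformations.

It also shows that adjointability of all $F_{a,b}$ implies, for $k\ge2$, both (A1) and the case of (A3) for whiskerings of the second kind. Suppose that the transformations $\mu$ are adjointable too. They remain so when we fix one variable, that is, when we precompose with a morphism from $(\pt,\pt)$ in one factor. Fixing an identity span with an arbitrary label gives (A3) for whiskerings of the first kind, by \eqref{eq:composition}. Fixing the second variable to be the span $y\leftarrow y'=y'$ with an identity label gives (A2). This proves the `if' direction.

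Now let $F$ be adjointable. We have seen that the $F_{a,b}$ are adjointable, and we must show that $\mu$ is. We use the following form of the interchange law.

\smallskip\noindent\emph{Claim.} Let $\nu\colon A\times B\to D$ be a functor of higher categories, let $\sigma$ and $\tau$ be $j$-boundaries in $A$ and $B$, and let $t\in B(\tau)$. Then $\nu(-,t)\colon A(\sigma)\to D(\nu(\sigma,\tau))$ is the functor induced by $\nu(-,\zeta)\colon A\to D$ for an object $\zeta\in B$, followed by a sequence of whiskerings of $D$. For fixed $(B,\tau,t)$, this decomposition is natural in $(A,\sigma,D,\nu)$.
\smallskip

For $j=0$ take $\zeta=t$. Otherwise write $\sigma=(a_0,a_1;\sigma')$ and $\tau=(b_0,b_1;\tau')$, and apply induction to the functor induced by $\nu$ on $A(a_0,a_1)\times B(b_0,b_1)$. This reduces us to the functor $f\mapsto\nu(f,g)$ for a $1$-cell $g\colon b_0\to b_1$. That functor is $f\mapsto\nu(\id_{a_1},g)\circ\nu(f,\id_{b_0})$, which proves the claim with $\zeta=b_0$.

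A map in the flag of $H_{x,y}\times H_{y,z}$ is a composite of maps $(e,\id)$ and $(\id,e')$. The two cases are symmetric, so consider $(e,\id)\colon(u',v)\to(u,v)$ with $e\in E_k$. Invertibility of the Beck--Chevalley map can be tested on objects, so we may fix a cell $t$ in the second variable. By the claim and \eqref{eq:composition}, the functor $\mu(-,t)$ is restriction along $u\times_yv\to u$ followed by whiskerings of $F(u\times_yv)$, compatibly with restriction along $e$. The square in question is thus pasted from one square of type (A2) for $e$ and squares of type (A3) for its base change $u'\times_yv\to u\times_yv$. Hence $\mu$ is adjointable.

Finally, the units of $\HH(\Cc,F)$ are adjointable because their source has the trivial flag. All other structure maps are built from units and compositions using products and projections, so they lie in $\Pair_{n-1}^\adj$.
\end{proof}

\subsection{Cocartesian fibrations of higher span categories}

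\begin{theorem}\label{thm:fibration}
If $F\colon\Cc^\op\to\Cat_n$ is adjointable, then $\Sp{n}(\Cc;F)\to\Sp{n}(\Cc)$ is an $n$-cocartesian fibration. Every morphism of $\Pair_n^\adj$ induces a morphism of $n$-cocartesian fibrations.
\end{theorem}
\begin{proof}
The case $n=0$ holds by definition. For $n\ge1$, condition (1) of Definition~\ref{def:fibration} follows from Lemma~\ref{lem:recursion}, (S1) and induction.

For condition (2), let $a\in F(x)$ and let $x\xleftarrow{f}u\xrightarrow{e}y$ be a span with $e\in E_1$. Put $b=e_!f^*a$ and label the span by the unit $\eta\colon f^*a\to e^*b$. For any $(z,c)$, precomposition with this $1$-cell is obtained by applying $\Sp{n-1}(-;-)^\circ$ to the morphism
\[
\big(m(u,-),\mu(\eta,-)\big)\colon(H_{y,z},F_{b,c})\longrightarrow(H_{x,z},F_{a,c})
\]
of $\Pair_{n-1}$. By (S2), the $1$-cell is cocartesian as soon as the transformation $\mu(\eta,-)$ is an equivalence.

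Fix a span $y\xleftarrow{g}v\to z$ and form the pullback
\[
\begin{tikzcd}
w\rar{\bar e}\dar[swap]{\bar g}&v\dar{g}\\
u\rar{e}&y\rlap.
\end{tikzcd}
\]
The component of $\mu(\eta,-)$ at $v$ is the dual of
\[
F(v)(g^*b,c|_v)\longrightarrow F(w)(\bar g^*f^*a,\bar e^*(c|_v)),\qquad\zeta\longmapsto\bar e^*\zeta\circ\bar g^*\eta .
\]
Under the adjunction $\bar e_!\dashv\bar e^*$, this is precomposition with the Beck--Chevalley map $\bar e_!\bar g^*f^*a\to g^*e_!f^*a$, which is invertible. So $(u,\eta)$ is cocartesian.

Cocartesian lifts are unique, so the cocartesian $1$-cells are exactly those whose label is adjoint to an equivalence $e_!f^*a\to b$. A morphism of $\Pair_n^\adj$ commutes with the functors $e_!$ and hence preserves them. On homs it induces morphisms of fibrations, by Lemma~\ref{lem:recursion} and induction.
\end{proof}

\subsection{Universality of the unfurling construction}

\begin{definition}
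The \emph{unfurling construction} is the composite
\[
\Unf\colon\Fun_\adj(\Cc^\op,\Cat_n)\xrightarrow{\Sp{n}(\Cc;-)}\Cocart_n(\Sp{n}(\Cc))\xrightarrow{\Str}\Fun(\Sp{n}(\Cc),\bCat_n).
\]
\end{definition}

We first check that $\Unf(F)$ extends $F$. For $n=1$ this is the theorem of Barwick--Glasman--Nardin \cite{BGN}. Our argument uses only naturality, in the spirit of the uniqueness results of \cite{HHLN}.

\begin{lemma}\label{lem:restriction}
For every $F\colon\Cc^\op\to\Cat_n$, the pullback of $\Sp{n}(\Cc;F)$ along $\Cc^\op\to\Sp{n}(\Cc)$ is $\Sp{n}(\Cc^{(0)};F)$. This is an $n$-cocartesian fibration over $\Cc^\op$ whose straightening is equivalent to $F$, naturally in $F$.
\end{lemma}
\begin{proof}
The first sentence is (S2). Everything is adjointable for the trivial flag, so Theorem~\ref{thm:fibration} gives an endofunctor $\Theta=\Str\Sp{n}(\Cc^{(0)};-)$ of $\Fun(\Cc^\op,\Cat_n)$.

Apply (S2) to a functor $x\colon\pt\to\Cc^{(0)}$. Together with (S3) and the naturality of straightening, this gives $\Theta(F)(x)\simeq F(x)$, naturally in $F$. Hence $\Theta$ preserves colimits and products. Applying (S2) to $\Cc^{(0)}\to\pt$ shows in the same way that $\Theta(\underline K)\simeq\underline K$ for constant functors, naturally in $K\in\Cat_n$. By (S4), we also have $\Theta(Q)\simeq Q$ naturally in presheaves of spaces $Q$.

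Thus $\Theta(Q\times\underline K)\simeq Q\times\underline K$, naturally in $(Q,K)$. The functor $(Q,K)\mapsto Q\times\underline K$ exhibits $\Fun(\Cc^\op,\Cat_n)$ as the tensor product $\PSh(\Cc)\otimes\Cat_n$ of presentable categories \cite[\S4.8.1]{HA}. Since $\Theta$ preserves colimits, it is equivalent to the identity.
\end{proof}

\begin{lemma}\label{lem:epi}
The functor $\Cc^\op\to\Sp{n}(\Cc)$ is an epimorphism of $(n+1)$-categories. Consequently $\Fun(\Sp{n}(\Cc),\Dd)\to\Fun(\Cc^\op,\Dd)$ is a monomorphism of categories for every $(n+1)$-category $\Dd$.
\end{lemma}
\begin{proof}
For $n=0$ the functor is the identity. For $n\ge1$ we use the factorization \eqref{eq:two-steps}. The first functor is an epimorphism in $\Cat_2$ by Theorem~\ref{thm:GR}. It remains one in $\Cat_{n+1}$, because the inclusion $\Cat_2\to\Cat_{n+1}$ is a left adjoint.

The second functor is the identity on the object space $\iota\Cc$. On homs it is the dual of $H_{x,y}^\op\to\Sp{n-1}(H_{x,y})$, which is an epimorphism by induction. Finite products of epimorphisms in a cartesian closed category are epimorphisms. So we have a pointwise epimorphism, and hence an epimorphism, of functors $\Delta_{\iota\Cc}^\op\to\Cat_n$. The induced map on spaces of functors to $\Dd$ is therefore a monomorphism on each fiber over $\Map(\iota\Cc,\iota\Dd)$, and so it is a monomorphism.

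The last claim follows by mapping into $\bFun([k],\Dd)$ for all $k$.
\end{proof}

\begin{theorem}[Universality of higher unfurling]\label{thm:universality}
For every $n\ge0$ and $\Cc\in\Flag_n$, restriction defines an equivalence
\[
\Fun(\Sp{n}(\Cc),\bCat_n)\xrightarrow{\ \sim\ }\Fun_\adj(\Cc^\op,\Cat_n)
\]
whose inverse is the unfurling construction.
\end{theorem}
\begin{proof}
Let $\rho\colon\Cocart_n(\Sp{n}(\Cc))\to\Fun(\Cc^\op,\Cat_n)$ be straightening followed by restriction. It is a monomorphism by Lemma~\ref{lem:epi}. By Lemma~\ref{lem:restriction}, the composite $\rho\circ\Sp{n}(\Cc;-)$ is the inclusion of $\Fun_\adj(\Cc^\op,\Cat_n)$. A monomorphism with a section is an equivalence, so it remains to show that $\rho$ lands in this subcategory. We use induction on $n$, the case $n=0$ being trivial.

Let $\Uu\to\Sp{n}(\Cc)$ be an $n$-cocartesian fibration and put $F=\rho(\Uu)$. The restriction factors through $\bSpan(\Cc,\Cc,E_1)$. So by Theorem~\ref{thm:GR}, the functor $\rho$ takes values in left $E_1$-adjointable functors and transformations. These are exactly the ones that are adjointable for the flag $\Cc^{(1)}$.

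We now have two $n$-cocartesian fibrations over $\Sp{n}(\Cc^{(1)})$ that depend functorially on $\Uu$: the restriction of $\Uu$, and $\Sp{n}(\Cc^{(1)};F)$. Over $\Cc^\op$ both classify $F$. By Lemma~\ref{lem:epi} for $\Cc^{(1)}$, they are equivalent, naturally in $\Uu$. On homs this equivalence gives pullback squares
\[
\begin{tikzcd}
\Sp{n-1}(H_{x,y}^{(0)};F_{a,b})\rar\dar&\Uu(a,b)^\circ\dar\\
H_{x,y}^\op\rar&\Sp{n-1}(H_{x,y})
\end{tikzcd}
\]
that are compatible with composition and natural in $\Uu$. The right-hand map is an $(n-1)$-cocartesian fibration, and Lemma~\ref{lem:restriction} identifies its image under $\rho$ with $F_{a,b}$. By induction, $F_{a,b}$ is adjointable.

Composition in $\Uu$ gives a morphism
\[
\Uu(a,b)^\circ\times\Uu(b,c)^\circ\longrightarrow\Sp{n-1}(m)^*\,\Uu(a,c)^\circ
\]
in $\Cocart_{n-1}(\Sp{n-1}(H_{x,y}\times H_{y,z}))$. By the squares above together with (S1) and (S2), its restriction to $(H_{x,y}\times H_{y,z})^\op$ is the map induced by $\mu$. The naturality in Lemma~\ref{lem:restriction} shows that its image under $\rho$ is $\mu$, so $\mu$ is adjointable by induction. Lemma~\ref{lem:recursion} now shows that $F$ is adjointable.

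Finally, let $\Uu\to\Uu'$ be a morphism of fibrations, with image $\alpha\colon F\to F'$ under $\rho$. It induces morphisms of fibrations on homs. By naturality of the squares, $\rho$ sends these to the transformations $F_{a,b}\to F'_{\alpha a,\alpha b}$, which are thus adjointable by induction. By Lemma~\ref{lem:recursion}, so is $\alpha$.
\end{proof}

\begin{corollary}\label{cor:tfae}
The three conditions of the Main Theorem are equivalent.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:fibration} gives $(1)\Rightarrow(2)$, Lemma~\ref{lem:restriction} gives $(2)\Rightarrow(3)$, and Theorem~\ref{thm:universality} gives $(3)\Rightarrow(1)$.
\end{proof}

\section{Further unfurling constructions}
Throughout this section $n\ge1$.

\subsection{Covariant functors}
Let $\Cc\in\Flag_n$ and $F\colon\Cc\to\Cat_n$, and write $f_!=F(f)$. Assume that $F$ is \emph{right $E_1$-adjointable}: for $e\in E_1$ the functor $e_!$ has a right adjoint $e^*$, and these adjoints satisfy base change. A transformation is right $E_1$-adjointable if it commutes with the functors $e^*$.

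Let $\Ee_K\to\Cc$ now be the \emph{cocartesian} unstraightening of $x\mapsto F(x)_K$. Each adjunction $e_!\dashv e^*$ induces an adjunction after applying $(-)_K$, with the same counit. So $\Ee_K\to\Cc$ has cartesian lifts of maps in $E_1$ \cite[Corollary~5.2.2.4]{HTT}, and they are preserved as $K$ varies. Lemma~\ref{lem:rfib} lets us run Construction~\ref{con:H} with \eqref{eq:levelwise} replaced by
\[
\bSpan\big(\Ee_K,(\Ee_K)_{E_1}^\cart,\Ee_K\big)\longrightarrow\bSpan(\Cc,E_1,\Cc)=\bSpan(\Cc,\Cc,E_1)^\op .
\]
The result is a $\Pair_{n-1}$-precategory with homs $(H_{y,x},F^{a,b})$, where
\[
F^{a,b}(x\xleftarrow{e}u\xrightarrow{f}y)=F(y)(f_!e^*a,b)^\circ .
\]
It is functorial in $\Cc$ and in right $E_1$-adjointable transformations. Applying $\Sp{n-1}(-;-)^\circ$ to its homs defines
\begin{equation}\label{eq:covariant}
\Spcov{n}(\Cc;F)\longrightarrow\Spcov{n}(\Cc;\pt)=\Sp{n}(\Cc)^\op .
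\end{equation}
We call $F$ \emph{covariantly adjointable} if the functors $F^{a,b}$ and their composition maps are adjointable. A transformation between such functors is covariantly adjointable if it is right $E_1$-adjointable and induces adjointable transformations on the $F^{a,b}$. For $n=1$ both notions reduce to right $E_1$-adjointability.

\begin{theorem}\label{thm:covariant}
Restriction identifies $\Fun(\Sp{n}(\Cc)^\op,\bCat_n)$ with the subcategory of covariantly adjointable functors and transformations in $\Fun(\Cc,\Cat_n)$. For such a functor $F$, the map \eqref{eq:covariant} is an $n$-cocartesian fibration, and its straightening gives the inverse equivalence.
\end{theorem}
\begin{proof}
The homs are contravariant unfurlings, so only the outermost step of each induction has to be repeated.

Properties (S2) and (S3) hold with the same proofs. The analogue of \eqref{eq:underlying} has source $\bSpan(\Ee_\pt,(\Ee_\pt)^\cart_{E_1},\Ee_\pt)$, and it shows that $\Spcov{n}(\Cc;F)$ is complete. If the flag is trivial and $F$ takes values in spaces, it is an equivalence with source $\Ee_\pt=\Un^\cc(F)$.

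Let $F$ be covariantly adjointable. Condition (1) of Definition~\ref{def:fibration} holds by Theorem~\ref{thm:fibration} for $n-1$. Given $a\in F(x)$ and $x\xleftarrow{e}u\xrightarrow{f}y$, put $b=f_!e^*a$ and label the span by $\id_b$. Let $y\xleftarrow{d}v\xrightarrow{g}z$ be another span, and let $\bar d$ and $\bar f$ be the projections of $u\times_yv$ to $u$ and $v$. Precomposition with our $1$-cell has as its component at $v$ the functor
\[
F(z)(g_!d^*f_!e^*a,c)\longrightarrow F(z)(g_!\bar f_!\bar d^*e^*a,c)
\]
induced by the Beck--Chevalley map $\bar f_!\bar d^*\to d^*f_!$. This is an equivalence, so the $1$-cell is cocartesian by (S2) for $n-1$. Covariantly adjointable transformations preserve these $1$-cells, and they induce morphisms of fibrations on homs.

The proof of Lemma~\ref{lem:restriction}, with $\Cc$ in place of $\Cc^\op$, now shows that the straightening of \eqref{eq:covariant} extends $F$, naturally in $F$. The functor $\Cc\to\Sp{n}(\Cc)^\op$ is an epimorphism by Lemma~\ref{lem:epi}. Given these facts, the proof of Theorem~\ref{thm:universality} applies with $F^{a,b}$ in place of $F_{a,b}$, using Theorem~\ref{thm:GR} for the opposite target.
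\end{proof}

\subsection{Spans in the top dimension}
A \emph{decomposition} of an $n$-flag consists of wide subcategories $I,P\subseteq E_n$ that are stable under base change and left cancellable, such that every map in $E_n$ has the form $p\circ i$ with $p\in P$ and $i\in I$, and every map in $I\cap P$ is truncated. Morphisms of decomposed flags are required to preserve $I$ and $P$.

For $n=1$, let $\bSpan_2(\Cc)_I^P$ be the $2$-category constructed in \cite{CLL}. It has the same underlying category as $\bSpan(\Cc,\Cc,E_1)$, and its $2$-cells are spans of spans $u\xleftarrow{p}w\xrightarrow{i}u'$ with $p\in P$ and $i\in I$.

For $n\ge2$, the preimages of $I$ and $P$ decompose the flag of $H_{x,y}$. Indeed, a factorization in $\Cc$ lifts to $H_{x,y}$ because $P\subseteq E_1$, and a map of spans is truncated if its underlying map is. Composition of spans preserves these classes. So we may inductively define an $(n+1)$-category $\bSpan_{n+1}(\Cc)_I^P$ by applying $(\bSpan_n(-)_I^P)^\circ$ to the homs of $\bSpan(\Cc,\Cc,E_1)$. Its cells are iterated spans in all dimensions up to $n+1$.

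\begin{definition}
We call $F\colon\Cc^\op\to\Cat_n$ \emph{biadjointable} if it satisfies (A1)--(A3) for $k<n$, and if the following hold for all $(n-1)$-boundaries.
\begin{enumerate}[(1)]
\item Conditions (A1)--(A3) hold for maps in $I$ with $n$-adjoints, and for maps in $P$ with adjoints on the opposite side.
\item For every pullback of a map in $I$ along a map in $P$, consider the commutative square given by (A2) that consists of the adjoints along $I$ and the restrictions along $P$. In this square, the adjoints along $P$ commute with the adjoints along $I$.
\end{enumerate}
A transformation is biadjointable if it commutes with all of these adjoints.
\end{definition}

For $n=1$ this definition makes sense for functors to any $2$-category $\Dd$. By \cite[Theorem~A]{CLL}, restriction identifies $\Fun(\bSpan_2(\Cc)_I^P,\Dd)$ with the subcategory of biadjointable functors and transformations in $\Fun(\Cc^\op,\Dd)$.

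\begin{theorem}\label{thm:biadjointable}
For every decomposed $n$-flag, $\Cc^\op\to\bSpan_{n+1}(\Cc)_I^P$ is an epimorphism. Restriction along it identifies $\Fun(\bSpan_{n+1}(\Cc)_I^P,\bCat_n)$ with the subcategory of biadjointable functors and transformations in $\Fun(\Cc^\op,\Cat_n)$.
\end{theorem}
\begin{proof}
We construct a functor $U_n$ from biadjointable pairs to $\Cat_{n+1}$ with $U_n(\Cc;\pt)=\bSpan_{n+1}(\Cc)_I^P$. We show that it satisfies (S1)--(S4), Theorem~\ref{thm:fibration}, Lemmas~\ref{lem:restriction} and~\ref{lem:epi}, and Theorem~\ref{thm:universality}, where only biadjointable pairs and morphisms are considered.

For $n=1$, let $U_1(\Cc;F)$ be the unstraightening of the extension of $F$ given by \cite[Theorem~A]{CLL}. This is functorial in $(\Cc,F)$ because restriction and straightening are natural in $\Cc$. Properties (S2) and (S3) and the four results just listed then hold by construction and by that theorem. Property (S4) holds because $\Cc^\op\to\bSpan_2(\Cc)_I^P$ is an equivalence on cores, and an equivalence when the flag is trivial. For (S1), the description of cells shows that $\bSpan_2(-)_I^P$ preserves finite products. The comparison map for $U_1$ is then a morphism of cocartesian fibrations that is an equivalence on bases and on fibers.

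Let $n\ge2$. Lemma~\ref{lem:recursion} holds for biadjointability. To see this, apply its proof at $k=n$ once to $I$ and once to $P$. Condition (2) for $F$ at a boundary $(a,b;\sigma')$ in $F(y)$ is condition (2) for $F_{a,b}$ at the identity span in $H_{y,y}$, and every instance of (2) for a functor $F_{a,b}$ is an instance of (2) for $F$.

So for biadjointable $F$, the precategory $\HH(\Cc,F)$ takes values in biadjointable pairs, and we define $U_n(\Cc;F)$ by applying $U_{n-1}(-;-)^\circ$ to its homs. The inductive steps proving Proposition~\ref{prop:basic} and the four listed results use the functor at level $n-1$ only through these same statements. They therefore apply to $U_n$. The auxiliary flags $\Cc^{(0)}$ and $\Cc^{(1)}$ are given the decomposition $I=P=\iota\Cc$, for which biadjointability is adjointability.
\end{proof}

\subsection{Arbitrary targets and local systems}
As in \cite{Macpherson, CLL}, the Yoneda embedding reduces general targets to categories of categories.

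\begin{corollary}\label{cor:targets}
Let $\Cc\in\Flag_n$, let $\Dd$ be an $(n+1)$-category, and let $G\colon\Cc^\op\to\Dd$ be a functor. Then $G$ extends to $\Sp{n}(\Cc)$ if and only if $\Dd(d,G(-))$ is adjointable for every $d\in\Dd$ and every $1$-cell of $\Dd$ induces an adjointable transformation between these functors. In this case the space of extensions is contractible.

For a decomposed flag, the same holds with $\bSpan_{n+1}(\Cc)_I^P$ and biadjointability.
\end{corollary}
\begin{proof}
The two cases have the same proof, and we write $\Bb$ for the span category. Uniqueness holds because $\Cc^\op\to\Bb$ is an epimorphism. Necessity follows from Theorem~\ref{thm:universality} or~\ref{thm:biadjointable}.

For sufficiency, we first show that the monomorphism $\bFun(\Bb,\bCat_n)\to\bFun(\Cc^\op,\bCat_n)$ is fully faithful on homs. Let $F$ and $F'$ be in its image, and let $K\in\Cat_n$. A functor $K\to\Nat(F,F')$ is the same as a transformation $\beta\colon F\to\bFun(K,F'(-))$, and it lifts to the extensions if and only if $\beta$ is (bi)adjointable. The evaluations $\bFun(K,F'(-))\to F'$ at objects of $K$ extend to $\Bb$, so they are (bi)adjointable. They also jointly detect invertible cells. Hence $\beta$ is (bi)adjointable if and only if all its evaluations are. This says that the hom between the extensions is the full subcategory of $\Nat(F,F')$ on the (bi)adjointable transformations.

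The hypothesis now shows that $\Dd^\op\to\bFun(\Cc^\op,\bCat_n)$, $d\mapsto\Dd(d,G(-))$, factors through $\bFun(\Bb,\bCat_n)$. Its transpose $\Bb\to\bFun(\Dd^\op,\bCat_n)$ lands in the representable functors, because $\Cc^\op\to\Bb$ is essentially surjective. By the enriched Yoneda lemma \cite{Hinich}, it defines an extension of $G$.
\end{proof}

We end with the setting of Lurie's categories of families \cite[\S3.2]{LurieTFT}. Let $\mathcal K_1\supseteq\dots\supseteq\mathcal K_n$ be classes of spaces. Assume that each contains the point, and contains the source of any map whose target and fibers belong to it. Let $\Cc$ be the category of spaces, and let $E_k$ consist of the maps with fibers in $\mathcal K_k$.

\begin{corollary}\label{cor:local-systems}
Let $\Dd$ be an $n$-category and $F=\bFun(-,\Dd)$. Then $F$ extends to $\Sp{n}(\Cc)$ if and only if for all $k$, all $A\in\mathcal K_k$ and all $(k-1)$-boundaries $\sigma$ in $\Dd$, the diagonal $\Dd(\sigma)\to\bFun(A,\Dd(\sigma))$ has a $k$-adjoint, and these adjoints commute with whiskerings. The extension then classifies the functor $\Sp{n}(\Cc;F)\to\Sp{n}(\Cc)$ that forgets the local systems.
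\end{corollary}
\begin{proof}
The stated conditions are (A1) and (A3) for the maps $A\to\pt$. Conversely, let $e\colon U\to Y$ lie in $E_k$ and let $\sigma$ be a $(k-1)$-boundary in $F(Y)$. The functor in (A1) is the limit over $y\in Y$ of the diagonals $\Dd(\sigma_y)\to\bFun(U_y,\Dd(\sigma_y))$. For diagrams indexed by a space, adjoints and Beck--Chevalley maps are formed pointwise. This gives (A1)--(A3), and we conclude by the Main Theorem.
\end{proof}

For $n=2$, the condition says that $\Dd$ has $\mathcal K_1$-indexed colimits in the $2$-categorical sense, and that its hom categories have $\mathcal K_2$-indexed limits which composition preserves in each variable.

\section{Summary of the variances}
The alternation of left and right adjoints in Definition~\ref{def:adjointable} matches the variance of cocartesian fibrations. All other patterns follow from it. For $\tau\subseteq\{1,\dots,n\}$, let $\Dd^\tau$ be obtained from $\Dd$ by reversing the cells whose dimension lies in $\tau$. This defines an equivalence $\bCat_n\simeq\bCat_n^{\tau+1}$, where $\tau+1=\{k+1:k\in\tau\}$. Passing from $F$ to $F^\tau$ changes the side of the adjoint in (A1) exactly for $k\in\tau$. Theorems~\ref{thm:universality} and~\ref{thm:covariant} therefore give $2^{n+1}$ unfurling constructions:
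\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{r|c|c}
&\text{domain of the extension}&\text{extension of $F$}\\\hline
F^\tau\text{ adjointable}&\Sp{n}(\Cc)^{\tau+1}&\big(\Str\Sp{n}(\Cc;F^\tau)\big)^\tau\\\hline
F^\tau\text{ covariantly adjointable}&(\Sp{n}(\Cc)^\op)^{\tau+1}&\big(\Str\Spcov{n}(\Cc;F^\tau)\big)^\tau
\end{array}
\]

For $n=1$ and $\tau=\{1\}$, the first row is \cite[Construction~4.3]{CLR}. The second row then covers covariantly left adjointable functors, whose entry is left blank in \cite[\S5]{CLR}. It does so formally, through spans in $\Un^\cc(F^\op)=\Un^\ct(F)^\op$, and it does not give the description in terms of $\Un^\cc(F)$ that is discussed there.

\end{document}
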